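# ASYMPTOTIC EQUIVALENCE OF AUTOREGRESSION AND REGRESSION WITHOUT SMOOTHNESS

Claude

*Autonomous unpublished manuscript*

Nonparametric autoregression in $\mathbb R^d$ is shown to be globally asymptotically equivalent, in Le Cam's sense, to regression with a random design drawn in a bounded number of batches. This holds on every bounded class of functions whose $L_2$ entropy exponent $\rho$ satisfies $\rho(d-4)<8$, and it can fail if $\rho(d-4)>8$. For $d\le4$ every positive Hölder exponent is covered, and so are discontinuous functions.

**1. Introduction.** Let $X_0,\dots,X_n$ be a stretch of a stationary $\mathbb R^d$-valued process generated by

$$X_i=f(X_{i-1})+\varepsilon_i,\qquad i=1,\dots,n,\tag{1}$$

where the innovations are independent with density $p$ and the function $f$ is unknown. The corresponding regression model is

$$Y_i=f(\xi_i)+\varepsilon_i',\qquad i=1,\dots,n,\tag{2}$$

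with randomly drawn design points $\xi_i$ and errors of density $p$. In (1) each response is reused as the next design point. We ask when this feedback makes any statistical difference.

Robinson [22] and Neumann and Kreiss [18] showed that it makes none for standard smoothing estimators. Grama and Neumann [11] raised the comparison to the level of experiments. For $d=1$ and Hölder smoothness $\beta>5/2$, they proved that Le Cam's distance between (1) and (2) tends to zero on shrinking neighborhoods of a given function. Their theorems also admit a regular design, and any sufficiently regular error law with the right Fisher information. Related results for diffusion-type models are in [17], [9] and [8].

These works rest on Gaussian approximation, as does most of the theory for independent data [6, 19, 5, 21, 12]. For discrete observations, white noise approximation breaks down at smoothness $d/2$ (Brown and Zhang [7]). That obstruction does not rule out an equivalence between two non-Gaussian experiments. Low and Zhou [16] showed, for instance, that a sample from a density can be Poissonized at every positive Hölder smoothness.

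Here we compare (1) and (2) directly, and we find that smoothness of $f$ is not needed. If $d\le4$, the models are equivalent on any bounded class of polynomial metric entropy. The statement is global. The design of the regression is updated a bounded number of times so that it tracks the stationary density. From dimension five on, feedback can be detected by a decision problem, and we determine the entropy exponent at which this happens: it is $8/(d-4)$. To our knowledge, equivalence of (1) and (2) has not been established before at or below smoothness $d/2$.

The proof is constructive. To turn a regression sample into a trajectory, we start from a design point, read its response, move that response to an unused design point, and repeat. The moves are derived from a martingale transport, so their effect is of second order in the spacing $n^{-1/d}$ of the design. Comparing $n^{-2/d}$ with $n^{-1/2}$ gives the critical dimension four. The idea of building a Markov chain out of a cloud of points sampled in advance also underlies the soft local times of Popov and Teixeira [20]. Their construction uses the transition law, which we do not know.

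**2. Assumptions and main results.** As in [11], the function $f$ is unknown only on a compact set. Let $Q=[0,1]^d$. Fix $M>0$ and a measurable $f_*:\mathbb R^d\to\mathbb R^d$ with $|f_*|\le M$, and put

$$\mathcal F=\{f:\mathbb R^d\to\mathbb R^d\text{ measurable}:\ |f|\le M,\ f=f_*\text{ outside }Q\}.$$

We write $\|\cdot\|_2$ for the norm of $L_2(Q)$ and $\|\cdot\|_1$ for that of $L_1(\mathbb R^d)$. The density $p$ is known, and $\Sigma\subset\mathcal F$ is the parameter set.

(A1) The density $p$ is positive and three times continuously differentiable, and for $|a|,|a'|\le M$,

$$\int\frac{(p(y-a)-p(y-a'))^2}{p(y-a')}\,dy\le C|a-a'|^2.$$

(A2) The density $p$ is infinitely differentiable, and each of its partial derivatives is integrable.

(A3) For some $\rho>0$, $A<\infty$ and all $t\in(0,1]$, the set $\Sigma$ can be covered by $\exp(At^{-\rho})$ balls of $\|\cdot\|_2$-radius $t$.

Gaussian, logistic and Student densities satisfy (A1) and (A2). Under (A1) the chain (1) has a unique stationary density $\psi_f$.

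For experiments $\mathcal E=\{\mathbb P_f\}$ and $\mathcal G=\{\mathbb Q_f\}$, the deficiency $\delta(\mathcal E,\mathcal G)$ is the infimum over Markov kernels $\mathsf K$ of $\sup_f\sup_B|\mathsf K\mathbb P_f(B)-\mathbb Q_f(B)|$. Le Cam's distance $\Delta(\mathcal E,\mathcal G)$ is the larger of the two deficiencies.

Let $\mathcal E_n$ be the experiment of observing the stationary process (1). Let $\mathcal G_n(\psi)$ be the experiment (2) with i.i.d. design points of density $\psi$, independent of the errors. A *batch regression experiment* consists of $n$ observations from (2), split into batches of sizes $n_0,\dots,n_L$. Given the earlier batches, batch $l$ is an observation of $\mathcal G_{n_l}(\psi_{\hat f_l})$, where $\hat f_0\in\Sigma$ is fixed and $\hat f_l\in\Sigma$ is a function of the earlier batches.

Our main result is global.

THEOREM 2.1. *Assume* (A1)–(A3) *and $\rho(d-4)<8$. There are batch regression experiments $\mathcal G_n^*$, with a number of batches depending only on $d$ and $\rho$, such that on the parameter set $\Sigma$*

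$$\Delta(\mathcal E_n,\mathcal G_n^*)\to0\qquad\text{as }n\to\infty.$$

It is deduced from a local bound for i.i.d. design, which needs no entropy condition. For $f_0\in\mathcal F$ and $\gamma,\eta\in(0,1]$ let

$$\mathcal F(f_0,\gamma,\eta)=\{f\in\mathcal F:\ \|f-f_0\|_2\le\gamma,\ \|\psi_f-\psi_{f_0}\|_{C^1(Q)}\le\eta\}.$$

THEOREM 2.2. *Assume* (A1), *let $n\ge3$ and put $b=1+\eta\sqrt n$. On the parameter set $\mathcal F(f_0,\gamma,\eta)$,*

$$\Delta(\mathcal E_n,\mathcal G_n(\psi_{f_0}))\le C(\log n)^3\Big[(\gamma^2b^d)^{1/(d+2)}+\gamma b+\gamma n^{1/2-2/d}+n^{-1}\Big],\tag{3}$$

*where $C$ depends only on $d$, $p$ and $M$.*

The condition in Theorem 2.1 cannot be improved, except possibly at equality. Call a design *sequential* if the conditional law of $\xi_i$ given the earlier pairs does not depend on $f$ and has, on $Q$, a density between two fixed positive constants. Batch designs are of this kind.

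THEOREM 2.3. *Let $d\ge5$, let $p$ be standard normal and let $f_*=0$. Let $\mathcal G_n'$ be any regression experiments with sequential designs. Then*

$$\liminf_{n\to\infty}\Delta(\mathcal E_n,\mathcal G_n')\ge1/2$$

*holds*

(i) *on some set $\Sigma$ satisfying* (A3), *whenever $\rho(d-4)>8$;*

(ii) *on the set of $f\in\mathcal F$ whose restriction to $Q$ lies in a given Hölder ball of exponent $\beta<(d-4)/2$.*

REMARK 1. For $d\le4$, Theorem 2.1 places no restriction on $\rho$. It applies to all Hölder balls, for which $\rho=d/\beta$, and to uniformly bounded subsets of Besov balls of any positive smoothness. For $d=1$ it applies to monotone functions and to functions with variation below a given bound, and hence to threshold models. For $d\ge5$ it covers Hölder balls with $\beta>d(d-4)/8$. Our results do not decide the range $(d-4)/2\le\beta\le d(d-4)/8$ for these particular classes.

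REMARK 2. Some updating of the design is natural in a global statement. The Fisher information in (1) involves $\psi_f$, so a design fixed in advance will in general not reproduce it for all $f$. Design points drawn from the true $\psi_f$ would carry information of their own. The same difficulty arises for diffusions [9, 8]. Since Theorem 2.1 is global, it transfers both upper and lower risk bounds for all bounded losses. Unlike [11], we keep the design random and the error law unchanged.

REMARK 3. The proof of Theorem 2.2 uses only the bounds (4) below, with a bounded function $g$ that vanishes outside $Q$ and has $\|g\|_2\le\gamma$. It therefore applies to any family of transition densities with these properties. One example is $X_i=f(X_{i-1})+s(X_{i-1})\varepsilon_i$ with Student innovations, where both $f$ and $s$ are unknown on $Q$ and $s$ lies between positive constants.

**3. Proofs of the main theorems.** Throughout, $\ell=\log n$, $U=[-4,5]^d$ and $P_f(x,y)=p(y-f(x))$. The letters $c,C$ denote positive constants that do not depend on $n,f,f_0,\gamma,\eta$. We abbreviate total variation and Kullback–Leibler divergence to TV and KL, and use $\mathrm{TV}^2\le\mathrm{KL}\le\log(1+\chi^2)$ without comment. The standard concentration and maximal inequalities we need are in [4].

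Put $g=|f-f_0|$. By (A1), for all $x\in\mathbb R^d$,

$$\begin{gathered}P_f(x,\cdot)\ge c\ \text{ on }U,\qquad\|P_f(x,\cdot)\|_{C^2(U)}\le C,\\ \|P_f(x,\cdot)-P_{f_0}(x,\cdot)\|_{C^2(U)}\le Cg(x),\qquad\chi^2\big(P_f(x,\cdot),P_{f_0}(x,\cdot)\big)\le Cg(x)^2.\end{gathered}\tag{4}$$

The last bound holds for either order of the arguments. The first two bounds pass to $\psi_f$. The first also shows that $P_f$ contracts signed measures of total mass zero by a factor $1-c$, so the chain is uniformly ergodic. From $\psi_f-\psi_{f_0}=(\psi_f-\psi_{f_0})P_f+\psi_{f_0}(P_f-P_{f_0})$ we get

$$\|\psi_f-\psi_{f_0}\|_1\le C\|\psi_{f_0}(P_f-P_{f_0})\|_1\le C\|g\|_2,\qquad\|\psi_f-\psi_{f_0}\|_{C^1(Q)}\le C\|g\|_2.\tag{5}$$

3.1. *Proof of Theorem 2.2.* Write $\psi=\psi_{f_0}$ and $\mathcal G_N=\mathcal G_N(\psi)$. The main step exchanges a fixed fraction of a regression sample for a trajectory.

PROPOSITION 3.1. *There are constants $c_0\in(0,1/2)$ and $C_0>2/c_0$ with the following property. Let $1/H$ be a positive integer and $K=H^{-d}$. If $\eta\ell\le c_0$, $C_0K\ell^3\le N\le n$ and $1\le m\le c_0N$, then on $\mathcal F(f_0,\gamma,\eta)$*

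$$\Delta(\mathcal G_N,\mathcal E_m\otimes\mathcal G_{N-m})\le Ce_n,\qquad e_n=\ell^{3/2}\big(Hb+\gamma\sqrt K+\gamma b+\gamma n^{1/2-2/d}+n^{-1}\big).$$

The proof is given in Section 4.

By (5) we may assume $\eta\le C\gamma$. We may also assume $\eta\ell\le c_0$, since (3) is trivial otherwise. Put $\Delta_N=\Delta(\mathcal E_N,\mathcal G_N)$. For $C_0K\ell^3\le N\le n$ and $m=\lfloor c_0N\rfloor$, compare successively

$$\mathcal E_N,\qquad\mathcal E_m\otimes\mathcal E_{N-m},\qquad\mathcal E_m\otimes\mathcal G_{N-m},\qquad\mathcal G_N.$$

Lemma 6.1 and Proposition 3.1 give $\Delta_N\le\Delta_{N-m}+Ce_n$.

For $N<C_0K\ell^3$, (4) and (5) show that in either experiment the laws under $f$ and $f_0$ are within $C\gamma\sqrt N$ in TV. Thus $\Delta_N\le Ce_n$ for these $N$. Starting from $N=n$, this range is reached in at most $C\ell$ steps, so $\Delta_n\le C\ell e_n$. The choice $1/H=\lceil(b/\gamma)^{2/(d+2)}\rceil$ yields (3). $\square$

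3.2. *Proof of Theorem 2.1.* We use sample splitting as in Nussbaum [19]. Suppose that two experiments have some observations in common. We estimate $f$ from these and apply to the remaining observations the local kernel centered at the estimate. All our estimators have countable range, so this defines a Markov kernel. Its error is at most the local bound plus the probability that $f$ lies outside the estimated neighborhood.

Put $\alpha=1/(2+\rho)$ and $\alpha_0=1/(5+4\rho)$. The hypothesis $\rho(d-4)<8$ says that $\alpha>1/2-2/d$. Choose $\delta>0$ so small that

$$\alpha-\delta>2d\delta,\qquad\alpha-\delta>(1+\delta)(1/2-2/d).\tag{6}$$

Let $L=\lceil1/(\alpha_0\delta)\rceil$. Put $n_l=\lfloor n^{\alpha_0+(1-\alpha_0)l/L}\rfloor$ for $l<L$, and let $n_L$ make up the total $n$. Then $n_l\le Cn_{l-1}^{1+\delta}$. For $l\ge1$, let $\hat f_l$ be the estimator of Lemma 6.3(i), computed from batch $l-1$. This defines $\mathcal G_n^*$.

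We first account for batch $0$. Let $n'=n-n_0$, and compute the estimator $\bar f$ of Lemma 6.3(ii) from $X_0,\dots,X_{n'-1}$. Given these variables, all later states have bounded densities on $Q$. Using $\bar f$ in place of $f$, we can therefore simulate either $n_0$ further steps after $X_{n'}$ or an independent batch $0$. By (4), the error in TV is at most $C\sqrt{n_0}\,E\|\bar f-f\|_2\to0$. Hence $\mathcal E_n$, $\mathcal E_{n'}$ and $\mathcal G_{n_0}(\psi_{\hat f_0})\otimes\mathcal E_{n'}$ are asymptotically equivalent.

Now localize at $\hat f_1$ and apply Lemma 6.1 repeatedly. The last experiment is then asymptotically equivalent to

$$\mathcal H_0=\mathcal G_{n_0}(\psi_{\hat f_0})\otimes\mathcal E_{n_1}\otimes\cdots\otimes\mathcal E_{n_L}.$$

Let $\mathcal H_l$ consist of batches $0,\dots,l$ and independent observations of $\mathcal E_{n_{l+1}},\dots,\mathcal E_{n_L}$. The experiments $\mathcal H_{l-1}$ and $\mathcal H_l$ differ in one component. Given the other components, it is $\mathcal E_{n_l}$ in the first and $\mathcal G_{n_l}(\psi_{\hat f_l})$ in the second. Apply Theorem 2.2 with

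$$f_0=\hat f_l,\qquad\gamma=n_{l-1}^{-\alpha+\delta},\qquad\eta=n_{l-1}^{-1/2+\delta},\qquad b\le Cn_{l-1}^{3\delta/2}.$$

By (6) the bound (3) tends to zero. By Lemma 6.3(i), so does the probability that $f\notin\mathcal F(\hat f_l,\gamma,\eta)$, uniformly on $\Sigma$. Thus $\Delta(\mathcal H_{l-1},\mathcal H_l)\to0$. Since $\mathcal H_L=\mathcal G_n^*$ and $L$ is fixed, the theorem follows. $\square$

3.3. *Proof of Theorem 2.3.* As in [7], we exhibit decision problems whose Bayes risks differ. Fix $0<\alpha<1/2-2/d$, and put $a=n^{-\alpha}$ and $1/h=\lceil(n\ell)^{1/d}\rceil$. Then $na^2h^4$ exceeds a positive power of $n$ for large $n$.

Divide $Q$ into $J=h^{-d}$ congruent cubes, called cells. The *core* of a cell is the concentric cube of side $(1-1/\ell)h$. Let $\varphi_j$ be a smooth function with values in $[0,1]$, supported in cell $j$ and equal to one on its core, whose derivatives of order $k$ are $O((\ell/h)^k)$. Put

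$$f_\theta=a\sum_j\theta_j\varphi_j,\qquad\theta_j\in\{-1,1\}^d,$$

and let $\pi$ be the uniform prior on $\theta$. By (5) we may give $X_0$ the density $p$, at a cost $O(a)$ in TV.

Write $(x_i,y_i)$ for $(X_{i-1},X_i)$ or $(\xi_i,Y_i)$. In both experiments, the likelihood ratio against $f=0$ is

$$L_\theta=\prod_i\exp\big(f_\theta(x_i)\cdot y_i-|f_\theta(x_i)|^2/2\big).$$

Under the posterior, the coordinates of $\theta$ are therefore independent, with means $\bar\theta_j=\tanh(a\sum_i\varphi_j(x_i)y_i)$. Here $\tanh$ acts coordinatewise.

For $t\in(\mathbb R^d)^J$, call an index $j$ *dangling* if $t_j=\tanh(ay)$ for some $y\in(0,1)^d$ and the cell $k$ containing $y$ has $|t_k|<a/\ell$. Let $\mathcal A$ be the set of $t$ with at most $n/\sqrt\ell$ dangling indices. In Steps 1–4, probabilities include the prior.

*Step 1: in autoregression, $P(\bar\theta\in\mathcal A)\to1$.* Call $i\in\{0,\dots,n-1\}$ clean if either $X_i\notin Q$, or $X_i$ lies in a core and is the only one of $X_0,\dots,X_{n-1}$ in its cell. Conditional densities are bounded, so the expected number of indices that are not clean is at most $C(n/\ell+n^2h^d)\le Cn/\ell$.

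If $j$ is dangling for $\bar\theta$, then cell $j$ contains some $X_i$ with $i<n$. If $i\le n-2$ and both $i$ and $i+1$ are clean, then $y=X_{i+1}$ and $\bar\theta_k=\tanh(aX_{i+2})$. This forces $|X_{i+2}|\le C/\ell$. The expected number of dangling indices is thus at most $Cn/\ell$, and Markov's inequality proves the claim.

*Step 2: in regression, $P(\operatorname{dist}(\bar\theta,\mathcal A)^2\ge w)\to1$, where $w=cna^2h^2$.* Call $i$ isolated if the following hold:

- $\xi_i$ lies in the core of a cell containing no other design point;
- $Y_i\in[1/4,3/4]^d$;
- no design point and no other response is within sup-distance $4h$ of $Y_i$.

The number of $i$ with $\xi_i\in Q$ and $Y_i\in[1/4,3/4]^d$ stochastically dominates a binomial $(n,c)$ variable. The expected number of such $i$ that are not isolated is at most $Cn/\ell$, as in Step 1. So there are at least $cn/2$ isolated indices with probability tending to one.

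Let $t\in\mathcal A$, let $i$ be isolated, and suppose that the cell $j$ of $\xi_i$ is not dangling for $t$. Then $\bar\theta_j=\tanh(aY_i)$. Either $|t_j-\bar\theta_j|\ge ah/2$, or $t_j=\tanh(ay)$ with $|y-Y_i|_\infty\le h$. In the second case the cell $k$ of $y$ contains no design point, so $|t_k-\bar\theta_k|=|t_k|\ge a/\ell\ge ah/2$. Different isolated indices give different cells $j$ and $k$. Summing proves the claim.

*Step 3: in autoregression, $|\bar\theta|^2=u+o_P(w)$ for constants $u=o(w^2)$.* By (4) we can generate the chain from independent variables $X_0$, $\theta_1,\dots,\theta_J$ and $V_1,\dots,V_n$, where $V_i$ drives step $i$. We arrange that, with a fixed positive probability, $V_i$ prescribes a uniform point of $Q$ regardless of the past and of $\theta$. Call such a step a renewal.

Outside an event of probability $O(n^{-10})$, any $\ell^2$ consecutive steps contain a renewal, no cell is visited more than $\ell^2$ times, and $\max_i|X_i|\le\ell$. Then $|\bar\theta_k|^2\le a^2\ell^6$ for every $k$. Hence $u=E|\bar\theta|^2\le na^2\ell^6+1=o(w^2)$.

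Now resample one input, and suppose that both paths have the properties just listed. The paths merge at each renewal. They can separate only at the resampled step or at a visit to the resampled cell. Thus at most $C\ell^4$ states change, and $|\bar\theta|^2$ changes by at most $Ca^2\ell^{10}$. The Efron–Stein inequality gives

$$\operatorname{Var}|\bar\theta|^2\le Cna^4\ell^{21}+1.$$

This is $o(w^2)$ because $d\ge5$.

*Step 4: two decision problems.* Put

$$\Gamma(\theta,t)=2\theta\cdot t-|t|^2=|\bar\theta|^2-|t-\bar\theta|^2+2(\theta-\bar\theta)\cdot t.$$

In problem I one chooses any $t$ and wins if $\Gamma\ge u+w/3$. In problem II one chooses $t\in\mathcal A$ and wins if $\Gamma\ge u-w/3$.

Write $D=|t-\bar\theta|^2$. Given the data, $\Gamma$ has mean $|\bar\theta|^2-D$ and variance at most $8(|\bar\theta|^2+D)$. Since $u=o(w^2)$ and $w\to\infty$, Chebyshev's inequality has two consequences. First, $t=\bar\theta$ wins with posterior probability $1-o(1)$ if $|\bar\theta|^2$ exceeds the threshold by at least $w/6$. Second, if $|\bar\theta|^2\le u+w$, any $t$ whose mean falls short of the threshold by at least $(D+w)/12$ wins with posterior probability $o(1)$. Both statements are uniform.

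By Steps 1 and 3, the optimal winning probabilities in autoregression tend to $0$ in problem I and to $1$ in problem II.

In regression, let $q=P(|\bar\theta|^2\ge u+w/2)$. The optimal winning probability in problem I is at least $q-o(1)$. In problem II it is at most $q+o(1)$. Indeed, if $|\bar\theta|^2<u+w/2$ and, as Step 2 ensures, $D\ge w$, then the shortfall is at least $D-5w/6\ge(D+w)/12$.

So in one of the two problems the optimal winning probabilities differ by at least $1/2-o(1)$. The Hölder norm of order $\beta$ of $f_\theta$ is $O(a(\ell/h)^\beta)$, which tends to zero if $\beta<\alpha d$. Taking $\alpha$ close to $1/2-2/d$ proves (ii).

*Step 5: thinning the prior.* For (i), take $\alpha=1/(2+\rho)$. This is less than $1/2-2/d$ when $\rho(d-4)>8$. Let $\pi_R$ be the empirical law of $R=\lceil\exp(2dna^2)\rceil$ independent draws from $\pi$.

Under a prior $\pi'$, each of the four optimal winning probabilities has the form $E_0\sup_t\pi'(L_\theta\mathbf 1_{W_t}(\theta))$. The sets $W_t$ are half-spaces of $\mathbb R^{Jd}$, and they cut out at most $(R+1)^{Jd+1}$ subsets of $R$ points. Symmetrization and the maximal inequality for Rademacher sums bound the expected change on passing from $\pi$ to $\pi_R$ by

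$$C\Big(\frac{J\log R}{R}\Big)^{1/2}\big(E_0\,\pi(L_\theta^2)\big)^{1/2}\le C(J\log R)^{1/2}e^{-dna^2/2}\to0.$$

Here we used $E_0L_\theta^2\le e^{dna^2}$ and $na^2\ge n^{4/d}$. Hence there is a set $\Sigma_n$ of at most $R$ functions $f_\theta$ on which $\Delta(\mathcal E_n,\mathcal G_n')\ge1/2-o(1)$.

Let $\Sigma$ be the union of the $\Sigma_n$ over all large $n$. The ball of radius $t$ around zero covers every $\Sigma_n$ with $\sqrt d\,n^{-\alpha}\le t$. The logarithm of the number of remaining functions is at most $Ct^{-(1-2\alpha)/\alpha}=Ct^{-\rho}$. So $\Sigma$ satisfies (A3). $\square$

**4. Proof of Proposition 3.1.** We may assume that $n$ is large. Partition $Q$ into $K$ cubes $B$ of side $H$, now called cells. Put $\psi(B)=\int_B\psi$ and $N_B=\lceil N\psi(B)\rceil$. A *$B$-point* has density $\psi\mathbf 1_B/\psi(B)$. A *response* at $x$ has density $P_f(x,\cdot)$. A *$B$-pair* is a $B$-point together with a response at it. Fix $X_0=x_*\notin Q$.

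(i) *Two laws for a path and a pool of points.* Consider a path $X_1,\dots,X_m$ and a finite set $Z\subset Q$, the pool, containing the points of the path that lie in $Q$. Let $V_B$ be the number of visits of the path to $B$, and let $\Omega_0=\{V_B\le N_B/2\text{ for all }B\}$. Put $Z_i=Z\setminus\{X_1,\dots,X_{i-1}\}$ and, for $z\in B$,

$$\omega_i(z)=\frac{\psi(B)}{\max\big(N_B-\#\{1\le j<i:X_j\in B\},\ N_B/2\big)}.$$

These weights are nondecreasing in $i$, bounded by $2/N$, and determined by the path before time $i$. Define

$$\mu_i=\mathrm{Leb}|_{Q^c}+\sum_{z\in Z_i}\frac{\omega_i(z)}{\psi(z)}\delta_z,\qquad S_i=\int P_f(X_{i-1},z)\,\mu_i(dz).$$

We consider two laws for $(Z,X_1,\dots,X_m)$.

- Under $\mathbf P$, the path follows (1). The pool consists of its points in $Q$ and, for each $B$, of $(N_B-V_B)_+$ further independent $B$-points.
- Under $\mathbf S$, the pool consists of $N_B$ independent $B$-points for each $B$. The states $X_i$ are then drawn successively from $P_f(X_{i-1},z)\mu_i(dz)/S_i$.

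We claim that

$$d\mathbf P=\Big(\prod_{i=1}^mS_i\Big)d\mathbf S\qquad\text{on }\Omega_0.\tag{7}$$

To see this, label the points of the pool, and fix for each $i$ whether $X_i$ lies in $Q^c$ or in a given cell. The visited points of $B$ can be chosen in $N_B(N_B-1)\cdots(N_B-V_B+1)$ ways, which contribute equally. This number cancels the denominators of the weights. The remaining factor $\psi(B)/\psi(z)$ cancels the density of each visited point. What is left is the density $\prod_iP_f(x_{i-1},x_i)$ for the path, with independent $B$-points for the rest of the pool. This proves (7).

(ii) *Fluctuations under $\mathbf P$.* The conditional probability that $X_i\in B$ is at most $C/K$. Hence $\mathbf P(V_B>N_B/2)\le\exp(Cm/K-N_B/2)$. For small $c_0$ and large $C_0$ this gives $\mathbf P(\Omega_0^c)\le1/n$.

Put

$$D_i=\sum_{j\le i}\big(P_f(X_{j-1},\cdot)-\psi\big),\qquad D^*=\max_{i\le m}\|D_i\|_{C^1(Q)}.$$

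For bounded $v$, the function $v^*=\sum_{k\ge0}P_f^k(v-\psi_f(v))$ is bounded by $C\|v\|_\infty$, and

$$\sum_{j\le i}\big(v(X_{j-1})-\psi_f(v)\big)=\sum_{j\le i}\big(v^*(X_j)-P_fv^*(X_{j-1})\big)+v^*(X_0)-v^*(X_i).$$

Apply Azuma's inequality with $v=P_f(\cdot,z)$ and with its first derivatives in $z$, for $z$ on a grid of mesh $1/n$. The $C^2$ bound in (4) extends the result to all $z\in Q$. Since $\|\psi_f-\psi\|_{C^1(Q)}\le\eta$, we obtain

$$\mathbf P\big(D^*>C(\sqrt{N\ell}+N\eta)\big)\le n^{-2},\qquad E(D^*)^2\le CN\ell b^2.\tag{8}$$

The variable $V_B-m\psi(B)$ is $\int_BD_m$ plus a martingale with variance at most $CN/K$. Therefore

$$E\big(V_B-m\psi(B)\big)^2\le C\frac NK\Big(1+\frac{\ell b^2}{K}\Big).\tag{9}$$

For a function $v$, define $\tilde v=0$ outside $Q$ and

$$\tilde v(z)=\frac{v(z)}{\psi(z)}-\frac1{\psi(B)}\int_Bv,\qquad z\in B.$$

Then $\int_B\tilde v\psi=0$ for each $B$, $\tilde\psi=0$, and $\|\tilde v\|_\infty\le CH\|v\|_{C^1(Q)}$. On $\Omega_0$,

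$$(\mu_i-\mathrm{Leb})(v)=\sum_{z\in Z_i}\omega_i(z)\tilde v(z).\tag{10}$$

LEMMA 4.1. *We have $\mathrm{TV}(\mathbf P,\mathbf S)\le C(Hb\sqrt\ell+n^{-1})$.*

PROOF. Let $k_i=\tilde v$ for $v=P_f(X_{i-1},\cdot)$, and put

$$A_j=\sum_{i\le j}k_i=\tilde D_j,\qquad W_j=\sum_{i\le j}\omega_ik_i.$$

Then $|k_i|\le CH$ and $|A_j|\le CHD^*$. The weights are monotone, so summation by parts gives $|W_j|\le CHD^*/N$. By (10), on $\Omega_0$ the sum $\sum_i(S_i-1)$ equals

$$\Xi=\sum_{j=1}^mW_j(X_j)+\sum_{z\in Z_{m+1}}W_m(z).$$

Given the path, the terms of the second sum are independent and centered, and there are at most $2N$ of them. By (8), the second moment of that sum is at most $CH^2b^2\ell$. The function $W_j$ is determined before time $j$, so the same bound holds for the martingale part of the first sum.

Since $\int_BW_j\psi=0$ for every $B$, the compensator of the first sum is

$$\sum_j\int W_j(z)P_f(X_{j-1},z)\,dz=\sum_j\int_QW_jk_j\psi=\int_Q\psi\sum_i\omega_ik_i(A_m-A_{i-1}).$$

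Now

$$2k_i(A_m-A_{i-1})=(A_m-A_{i-1})^2-(A_m-A_i)^2+k_i^2.$$

The partial sums of the right-hand side are bounded by $CH^2((D^*)^2+m)$. Another summation by parts bounds the compensator by $CH^2((D^*)^2+m)/N$. Thus $E|\Xi|\le C(Hb\sqrt\ell+H^2b^2\ell)$.

Finally, $1-1/\prod S_i\le\sum\log S_i\le\sum(S_i-1)$. So (7) gives $\mathrm{TV}(\mathbf P,\mathbf S)\le\mathbf P(\Omega_0^c)+E|\Xi|$. As TV is at most one, the lemma follows. $\square$

LEMMA 4.2. *With $\mathbf P$-probability at least $1-C/n$, for all $i\le m$ and all axis-parallel boxes $I$,*

$$\big|\mu_i(I)-|I|\big|\le C_1\big(\sqrt{|I|\ell/N}+\ell/N+\eta|I|\big).\tag{11}$$

PROOF. We may take $I\subset Q$. By enclosing $I$ between two boxes, we may also take its vertices on the grid of mesh $1/n$. Let $w=\omega_i\tilde{\mathbf 1}_I$. This function is determined before time $i$, and

$$|w|\le C/N,\qquad\int|w|\le C|I|/N,\qquad\int_Bw\psi=0\quad\text{for every }B.$$

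By (10), on $\Omega_0$,

$$\mu_i(I)-|I|=\sum_{j=i}^m\big(w(X_j)-P_fw(X_{j-1})\big)+\sum_{z\in Z_{m+1}}w(z)+\int w\,(D_m-D_{i-1}).$$

The first sum is a martingale. Given the path, the second is a sum of independent centered variables. In each, the terms are bounded by $C/N$ and the total conditional variance is at most $C|I|/N$. Bernstein's inequality for martingales [10] and a union bound over $i$ and $I$ bound both sums by $C(\sqrt{|I|\ell/N}+\ell/N)$, outside an event of probability $1/n$. The integral is at most $C|I|D^*/N$, and (8) completes the proof. $\square$

(iii) *The measures $\mu_i$ are admissible.* We use the terminology of Section 5. Let $h_0$ be the smallest integer power of $2$ with $h_0^d\ge C_2\ell/N$. Put $h_j=2^jh_0$ and

$$s_j=2C_1\Big(\sqrt{\ell/(Nh_j^d)}+\eta\Big).$$

Choose $C_2$ large, and then $c_0$ small and $C_0$ large. Then $h_0\le1/2$, and the sum of the $s_j$ over $h_j\le1$ is at most $1/2$. Every measure $\mu_i$ satisfying (11) is admissible, and

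$$\zeta=h_0^2+\sum_js_jh_j^2\le C\big((\ell/N)^{2/d}+\ell^{3/2}N^{-1/2}+\eta\big).$$

This is small enough for Theorem 5.1. Moreover,

$$\sqrt N\zeta\le C\big(\ell^{1/2}n^{1/2-2/d}+\ell^{3/2}+b\big).\tag{12}$$

By Lemmas 4.1 and 4.2, the $\mathbf S$-probability that some $\mu_i$ is not admissible is at most $\epsilon_n=C(Hb\sqrt\ell+n^{-1})$.

(iv) *Threading a path through a regression sample.* Let $\mathcal R$ be the experiment with $N_B$ independent $B$-pairs for each $B$. In the experiment $\mathcal S$ we observe $(Z,X_1,\dots,X_m)$ with law $\mathbf S$, a response $X_{m+1}$ at $X_m$, and responses at the unvisited points of $Z$. These responses are conditionally independent. We show that

$$\Delta(\mathcal R,\mathcal S)\le C(\gamma\sqrt N\zeta+\epsilon_n).\tag{13}$$

Under $\mathbf S$ no point of $Z$ is visited twice, and $g$ vanishes outside $Q$. Hence

$$E_{\mathbf S}\sum_{i=1}^mg(X_{i-1})^2\le E_{\mathbf S}\sum_{z\in Z}g(z)^2\le CN\gamma^2.\tag{14}$$

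Start from $\mathcal R$, and let $Z$ be its design. At step $i$, read the response at $X_{i-1}$ if $X_{i-1}\in Q$, and otherwise simulate one from its known law. Given $Z$ and the path so far, this response has density $P_f(X_{i-1},\cdot)$. Turn it into $X_i$ by the kernel of Theorem 5.1 from $\mathrm{Leb}$ to $\mu_i$. If $\mu_i$ is not admissible, set $X_i=x_*$. After $m$ steps, the unread responses supply the other observations of $\mathcal S$, with $X_{m+1}$ simulated if $X_m\notin Q$. They have the correct conditional law.

For the analysis only, let $\mathbf S'$ be the law of pool and path when the exact transition of $\mathbf S$ is used at the steps that are not admissible. The chain rule, Theorem 5.1 and (14) give $\mathrm{KL}(\mathbf S\|\mathbf S')\le CN\gamma^2\zeta^2$. The actual construction agrees with $\mathbf S'$ until the first such step. Under $\mathbf S'$, such a step occurs with probability at most $\epsilon_n+\mathrm{TV}(\mathbf S,\mathbf S')$. This bounds $\delta(\mathcal R,\mathcal S)$ as required.

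Now start from $\mathcal S$. For $i\le m$, apply to $X_i$ the kernel of Theorem 5.1 from $\mu_i$ to $\mathrm{Leb}$, with $x=X_{i-1}$. Declare the result $Y_i$ to be the response at $X_{i-1}$. Output $Z$ with all its responses, and forget the path. For the analysis, at a cost $\epsilon_n$, we may suppose that $Y_i$ is a fresh exact response whenever $\mu_i$ is not admissible.

Consider the variables in the order $Z,Y_1,X_1,Y_2,X_2,\dots$. Define a second law for them by replacing the conditional law of each $Y_i$, given its predecessors, with $P_f(X_{i-1},\cdot)$. Keep the conditional laws of the $X_i$, in versions supported on $Z_i\cup Q^c$. By the chain rule, Theorem 5.1 and (14), the KL divergence of the first law from the second is at most $CN\gamma^2\zeta^2$.

Under the second law, independent responses at distinct points of $Z$ are revealed in an adaptively chosen order. The output then has exactly the law prescribed by $\mathcal R$. This proves (13).

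(v) *Conclusion.* Define $\mathcal P$ like $\mathcal S$, with $\mathbf P$ in place of $\mathbf S$. Lemma 4.1 gives $\Delta(\mathcal S,\mathcal P)\le\epsilon_n$. The experiment $\mathcal P$ consists of the chain $X_0=x_*,X_1,\dots,X_{m+1}$, which we call $\mathcal E_m'$, and of $(N_B-V_B)_+$ conditionally independent $B$-pairs for each $B$.

In $\mathcal G_N$ and $\mathcal G_{N-m}$, the cell counts are multinomial with known probabilities. The pairs with design point outside $Q$ have a known law. So Lemma 6.2, together with (9), gives

$$\Delta(\mathcal G_N,\mathcal R)\le C\gamma\sqrt K,\qquad\Delta(\mathcal P,\mathcal E_m'\otimes\mathcal G_{N-m})\le C\gamma\sqrt{K+\ell b^2}.$$

Lemma 6.1 replaces $\mathcal E_m'$ by $\mathcal E_m$. Adding these bounds to (13) and using (12) proves the proposition. $\square$

**5. A martingale transport result.** This section shows how to move an observation to a prescribed finite set, and back, without knowing its density.

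Let $j^*\ge1$ and $h_j=2^{j-j^*}$ for $0\le j\le j^*$. Let $s_0\ge\dots\ge s_{j^*}>0$ satisfy $\sum s_j\le1/2$, and put $\zeta=h_0^2+\sum s_jh_j^2$. A positive measure $\mu$ on $\mathbb R^d$ is *admissible* if it equals Lebesgue measure outside $Q$, has finite support in $Q$, and satisfies

$$\big|\mu(I)-|I|\big|\le s_j|I|$$

for every $j$ and every closed axis-parallel cube $I$ of side $2h_j$. Below, $(\mu',\mu'')$ stands for either $(\mathrm{Leb},\mu)$ or $(\mu,\mathrm{Leb})$.

THEOREM 5.1. *Assume* (A1). *Let $\mu$ be admissible and let $\zeta$ be below a sufficiently small constant. Fix $x\in\mathbb R^d$ and put $u_f=P_f(x,\cdot)$. There is a Markov kernel, depending on $\mu$, $x$ and $f_0$ but not on $f$, with the following property. It maps $u_f\mu'/\mu'(u_f)$ to a law whose $\chi^2$ divergence from $u_f\mu''/\mu''(u_f)$, in either order, is at most $C\zeta^2g(x)^2$.*

The construction is explicit and measurable in $x$ and in the atoms and weights of $\mu$. It is based on the following lemma, in which all measures are restricted to $U$.

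LEMMA 5.1. *Under the same conditions, there is a Markov kernel $T$ on $U$ such that*

$$|\mu''T-\mu'|\le C\zeta\mu',\qquad|Tv-v|\le C\zeta\|v\|_{C^2(U)}\quad\mu''\text{-a.e., for }v\in C^2(U).$$

5.1. *Proof of Theorem 5.1.* Both measures have bounded mass on $U$ and agree outside it. Hence Lemma 5.1 implies

$$|(\mu'-\mu'')(v)|\le C\zeta\|v\|_{C^2(U)}.$$

Write $u_0=u_{f_0}$, $w=u_f-u_0$, $g=g(x)$ and $q_f=\mu'(u_f)/\mu''(u_f)$, with $q_0=q_{f_0}$. By (4), the numbers $\mu'(u_f)$ and $\mu''(u_f)$ are $1+O(\zeta)$, and $\mu'(|w|)+\mu''(|w|)\le Cg$. It follows that

$$|q_f-1|\le C\zeta,\qquad|q_f-q_0|\le C\zeta g.\tag{15}$$

Extend $T$ by the identity outside $U$. Let $\delta=C'\zeta$ with $C'$ large, and disintegrate

$$(1-\delta)\,\mu''(dz)T(z,dy)=\mu'(dy)T^*(y,dz).$$

The measure $T^*(y,\cdot)$ has mass $1-r(y)$, where $0\le r\le C\zeta$. The kernel $T^*$ maps $v\mu'$ to $(1-\delta)(Tv)\mu''$.

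Since $u_0\ge c$ on $U$, the function $q_0u_0-(1-\delta)Tu_0$ lies between $\zeta u_0$ and $C\zeta u_0$. Its $\mu''$-integral is $\mu'(ru_0)$. Normalize it to a probability density $\phi$ with respect to $\mu''$. Then $\phi\le Cu_0$.

Our Markov kernel is $T^*(y,dz)+r(y)\phi(z)\mu''(dz)$. It acts on densities by

$$\mathcal Kv=(1-\delta)Tv+\mu'(rv)\phi.$$

By construction $\mathcal Ku_0=q_0u_0$. By (4) and Lemma 5.1, $|\mathcal Kw-w|\le C\zeta(|w|+gu_0)$. The output density is $\mathcal Ku_f/\mu'(u_f)$ and the target density is $q_fu_f/\mu'(u_f)$. By (15),

$$|\mathcal Ku_f-q_fu_f|=\big|(q_0-q_f)u_0+(\mathcal Kw-w)+(1-q_f)w\big|\le C\zeta(|w|+gu_0).$$

Both densities are at least $cu_f$. So both divergences are at most

$$C\zeta^2\int\frac{w^2+g^2u_0^2}{u_f}\,d\mu''\le C\zeta^2g^2.$$

In the last step we used the uniform bounds in (4) on $U$ and the $\chi^2$ bound outside $U$. $\square$

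5.2. *Proof of Lemma 5.1.* In this proof $O(\zeta)$ denotes a signed measure on $U$ with Lebesgue density bounded by $C\zeta$. We identify densities with measures.

(i) *Flows and stopping rules.* A *flow* is a finite positive measure $\Phi(dy,dy')$ on $U\times U$ under which $y'$ has conditional mean $y$. Let $\Phi^{\rm out}$ and $\Phi^{\rm in}$ be its first and second marginals, and put $\partial\Phi=\Phi^{\rm out}-\Phi^{\rm in}$. The *energy* of $\Phi$ is the first marginal of $|y'-y|^2\Phi$.

Suppose that $\nu_0-\nu_1=\partial\Phi$ for positive finite measures $\nu_0,\nu_1$, and put

$$\nu=\nu_1+\Phi^{\rm out}=\nu_0+\Phi^{\rm in}.$$

In each round, a particle at $y$ stops with probability $(d\nu_1/d\nu)(y)$. Otherwise it jumps according to the conditional law of $y'$ under $\Phi$. This is a version of the local stopping rule of Lovász and Winkler [15]. If $G$ is the resulting substochastic jump kernel, then $\nu=\nu_0+\nu G$. In particular, $\nu$-null sets are almost surely avoided.

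Assume that, $\nu$-a.e., the particle stops within two rounds with probability at least $c$, and that the energy is at most $C\zeta\nu$. Then $\nu G^k\to0$, so $\nu=\sum_k\nu_0G^k$. A particle started from $\nu_0$ therefore stops with distribution $\nu_1$.

The positions of the particle form a martingale. Each round has conditional variance at most $C\zeta$, and the expected number of rounds is bounded. By Taylor's formula, the kernel $T$ from the initial to the final position satisfies $|Tv-v|\le C\zeta\|v\|_{C^2(U)}$. It remains to find suitable flows.

(ii) *A smoothing flow.* Let $\kappa_j$ be the uniform density on $[-h_j,h_j]^d$ and let $\sigma=\mu-\mathrm{Leb}$. Admissibility says that $|\kappa_j*\sigma|\le s_j$. Fix a smooth function $\chi$ with values in $[0,1]$, equal to one on $[-2,3]^d$ and supported in $[-3,4]^d$. Then $\chi\mu=\chi+\sigma$ and $|\kappa_j*\chi-\chi|\le Ch_j^2$.

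Let $\tau$ be either $\kappa_0*\sigma$ or $(\kappa_1-2\kappa_0)*\sigma$. Put $\tau_0=\tau$ and $\tau_{j+1}=\kappa_{j+1}*\tau_j$. Each $\tau_j$ is supported in $[-2,3]^d$. Since convolutions commute, $|\tau_j|\le3s_j$. Hence

$$\Phi_\tau(dy,dy')=\sum_{j<j^*}(\tau_j+3s_j\chi)(y)\,\kappa_{j+1}(y'-y)\,dy\,dy'$$

is a flow. Its first marginal has density at most $3$, and its energy is $O(\zeta)$. As $h_{j^*}=1$, we have $s_{j^*}\le\zeta$, and so

$$\partial\Phi_\tau=\tau-\tau_{j^*}+3\sum_{j<j^*}s_j(\chi-\kappa_{j+1}*\chi)=\tau+O(\zeta).\tag{16}$$

(iii) *The case $\mu''=\mu$.* From $z$, first make a jump of density $\kappa_0$ with probability $\chi(z)$. This jump is centered and has variance at most $Ch_0^2$. It carries $\mu$ to

$$\nu_0=\mu-\chi\mu+\kappa_0*(\chi\mu)=\mathrm{Leb}+\tau+O(\zeta),\qquad\tau=\kappa_0*\sigma.$$

By (16), $\nu_1=\nu_0-\partial\Phi_\tau$ equals $\mathrm{Leb}+O(\zeta)$. For small $\zeta$, the stopping probability and the density of $\nu$ are bounded below. Part (i) applies, and composing its kernel with the first jump gives $T$.

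(iv) *The case $\mu''=\mathrm{Leb}$.* Now the particle must be able to reach the atoms. We pair each jump toward a point with the opposite jump, by setting

$$\Psi=\iint\big(\delta_{(z+u,\,z)}+\delta_{(z+u,\,z+2u)}\big)\,\kappa_0(u)\,du\,\chi(z)\mu(dz).$$

This is a flow. Its first marginal has density $2\kappa_0*(\chi\mu)$, which is at most $3$ everywhere and at least $1$ on $Q$. Its energy is $O(\zeta)$. With $\tau=(\kappa_1-2\kappa_0)*\sigma$,

$$\partial\Psi=(2\kappa_0-\kappa_1)*(\chi\mu)-\chi\mu=-\tau-\sigma+O(\zeta).$$

Take $\Phi=\Psi+\Phi_\tau$ and $\nu_1=\mu$. By (16), $\nu_0=\mu+\partial\Phi=\mathrm{Leb}+O(\zeta)$. Since $\nu\ge\mathrm{Leb}$, the energy is at most $C\zeta\nu$.

At an atom the particle stops surely. In $U\setminus Q$ it stops with probability at least $1/7$. From almost every other point of $Q$ it makes, with probability at least $1/12$, a jump of the type $z+u\to z$. Such a jump ends at an atom or in $U\setminus Q$.

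So part (i) applies and gives $\nu_0T=\mu$. Since $\nu_0=\mathrm{Leb}+O(\zeta)$, this implies $|\mathrm{Leb}\,T-\mu|\le C\zeta\mu$. $\square$

**6. Some auxiliary results.**

6.1. *Cutting a trajectory.* Recall that $\mathcal E_m'$ is the chain started at $x_*\notin Q$ and observed for $m+1$ steps.

LEMMA 6.1. *Assume* (A1). *On $\{f\in\mathcal F:\|f-f_0\|_2\le\gamma\}$, for all $m,m'\ge1$,*

$$\Delta(\mathcal E_{m+m'},\mathcal E_m\otimes\mathcal E_{m'})+\Delta(\mathcal E_m,\mathcal E_m')\le C(\gamma\sqrt\ell+n^{-1}).$$

PROOF. Choose $r\le C\ell$ such that, from any state, the law after $r$ steps is within $1/n$ of $\psi_f$ in TV. Start the chain from a law whose restriction to $Q$ has a bounded density. By (4), the laws of the next $r$ steps under $f$ and $f_0$ have KL divergence at most $Cr\gamma^2$. Hence up to $r$ steps can be appended to a trajectory at a cost $C\gamma\sqrt r$.

Next, suppose that the $r-1$ states between $X_k$ and $X_{k+r}$ are deleted. Refill them from their conditional law under $f_0$, given these two endpoints. This operation preserves the law of the stretch when the transitions are those of $f_0$. It therefore changes the law under $f$ by at most $C\gamma\sqrt r$. By the Markov property the same bound holds for the whole path.

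After the deletion, the second piece is within $1/n$ of a stationary trajectory independent of the first. Take $k=m$ in a stationary trajectory of $m+r+m'$ steps for the first claim. Take $k=0$ in a trajectory of $r+m$ steps from $x_*$ for the second. $\square$

6.2. *Changing the cell counts.* Hiding simulated observations among real ones is a device of Low and Zhou [16]. The version with a random permutation, and its $\chi^2$ analysis, are from Axelrod et al. [1]. We use it cell by cell, in the notation of Section 4.

LEMMA 6.2. *Let $\|f-f_0\|_2\le\gamma$. Let $a_B,a_B'$ be observed or simulated nonnegative integers such that, for constants $t_B>0$ and $V$,*

$$E(a_B-t_B)^2\le Vt_B,\qquad E(a_B'-t_B)^2\le Vt_B.$$

*Suppose that, given these integers and any other observations, we hold $a_B$ independent $B$-pairs for each $B$. A kernel not depending on $f$ converts them into $a_B'$ such pairs, with an error in TV of at most $C\gamma\sqrt{VK}$ for the joint law.*

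PROOF. If $a_B'\le a_B$, discard pairs at random. Otherwise add $k=a_B'-a_B$ pairs simulated under $f_0$, and permute at random.

Let $x_B$ be the $\chi^2$ divergence of a simulated pair from a true one. By (4), $x_B\le CK\int_Bg^2$, so $\sum_Bx_B\le CK\gamma^2$. Let $I,I'$ be independent uniform $k$-subsets of $\{1,\dots,a_B'\}$. For the permuted sample,

$$1+\chi^2=E(1+x_B)^{|I\cap I'|}\le\sum_j\binom kj\Big(\frac{kx_B}{a_B'}\Big)^j\le\exp(k^2x_B/a_B').$$

The total conditional KL divergence is thus at most $\sum_Bx_B(a_B'-a_B)_+^2/a_B'$, with $0/0=0$.

If $a_B'\ge t_B/2$, the factor multiplying $x_B$ is at most $2(a_B'-a_B)^2/t_B$. Otherwise it is at most $t_B/2$, and this case has probability at most $4V/t_B$. So the factor has expectation at most $10V$, and the lemma follows. $\square$

6.3. *Preliminary estimators.* We use two classical results.

The first is due to Le Cam [14] and Birgé [2]. Suppose that a family of laws can be covered, for each $t\le1$, by $\exp(Ct^{-\rho})$ Hellinger balls of radius $t$. Then there is an estimator based on $k$ i.i.d. observations, taking finitely many values in the family, whose squared Hellinger risk is $O(k^{-2/(2+\rho)})$ uniformly.

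The second is due to Kolmogorov and Tikhomirov [13]. A bounded subset of $C^s$ on a cube in $\mathbb R^d$ has sup-norm $t$-nets of log-cardinality $O(t^{-d/s})$.

LEMMA 6.3. *Assume* (A1)–(A3).

(i) *Let $\delta>0$, and let $f'\in\mathcal F$ be known. In $\mathcal G_k(\psi_{f'})$ there is an estimator $\hat f$, with values in a fixed countable subset of $\Sigma$, such that*

$$\|\hat f-f\|_2\le k^{-1/(2+\rho)+\delta},\qquad\|\psi_{\hat f}-\psi_f\|_{C^1(Q)}\le k^{-1/2+\delta}$$

*with probability tending to one, uniformly in $f\in\Sigma$ and $f'$.*

(ii) *In $\mathcal E_k$ there is an estimator $\bar f$, with finitely many values in $\Sigma$, such that $\sup_{f\in\Sigma}E\|\bar f-f\|_2\le Ck^{-1/(5+4\rho)}$.*

PROOF. For $|a|,|a'|\le M$, evaluate the Fourier transform of $p(\cdot-a)-p(\cdot-a')$ at a frequency of small fixed length parallel to $a-a'$. This gives

$$\|p(\cdot-a)-p(\cdot-a')\|_1\ge c|a-a'|.\tag{17}$$

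(i) By (4) and (17), the Hellinger distance between the laws of one regression observation is comparable to the $\|\cdot\|_2$-distance between the parameters. So there is an estimator $\check f$ with $E\|\check f-f\|_2^2\le Ck^{-2/(2+\rho)}$. We adjust it so that it also fits a small family of moments.

For $\varphi\in\{\psi_f|_Q:f\in\mathcal F\}$ and measurable $G$ with $|G|\le1$, put

$$G^p(a)=\int G(y)p(y-a)\,dy,\qquad m_f(\varphi,G)=\int_Q\varphi(x)G^p(f(x))\,dx.$$

By (A2), all derivatives of $p$ are integrable and hence also bounded. So the functions $\varphi$ on $Q$, and the functions $G^p$ on $[-M,M]^d$, are bounded in $C^s$ for every $s$. Both families thus contain $1/k$-nets of log-cardinality $O(k^{\delta/2})$.

The number $m_f(\varphi,G)$ is the mean of the bounded variable $\mathbf 1_Q(\xi)\varphi(\xi)G(Y)/\psi_{f'}(\xi)$. By Hoeffding's inequality, with probability tending to one, all the empirical means indexed by the two nets are within $k^{-1/2+\delta/2}$ of their expectations.

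Enumerate a countable dense subset of $\Sigma$. Let $\hat f$ be its first element that is within $\frac12k^{-1/(2+\rho)+\delta}$ of $\check f$ and whose moments are within $2k^{-1/2+\delta/2}$ of these empirical means. If there is none, take the first element. The moments are uniformly Lipschitz in $f$, so a suitable element exists with probability tending to one. With probability tending to one, the first asserted bound then holds, and

$$\sup_{\varphi,G}|m_{\hat f}(\varphi,G)-m_f(\varphi,G)|\le Ck^{-1/2+\delta/2}.$$

For $\varphi=\psi_{\hat f}$, the supremum over $G$ is $\|\psi_{\hat f}(P_{\hat f}-P_f)\|_1$. By (5), $v=\psi_{\hat f}-\psi_f$ has $\|v\|_1\le Ck^{-1/2+\delta/2}$.

The function $v$ is bounded in $C^s(\mathbb R^d)$ for every $s$. Convolution with a smooth kernel of order $s$ and bandwidth $h\le1$ gives

$$\|v\|_{C^1(Q)}\le C_s\big(h^{-d-1}\|v\|_1+h^{s-1}\big).$$

Taking $h=\|v\|_1^{1/(d+s)}$ with $s$ large proves the second bound.

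(ii) Keep one pair $(X_i,X_{i+1})$ out of every $\lceil C\log k\rceil$. These pairs are within $1/k$ in TV of an i.i.d. sample from $\psi_f(x)P_f(x,y)$.

Let $d_H$ be the Hellinger distance between two such pair densities, with parameters $f$ and $f_0$. By (4) and (5), $d_H^2\le C\|g\|_2$. So the family satisfies the entropy bound with exponent $2\rho$.

Conversely, $\int\psi_f(x)\|P_f(x,\cdot)-P_{f_0}(x,\cdot)\|_1\,dx$ is at most twice the $L_1$ distance between the pair densities. With (17) this gives $\|g\|_2^2\le C\int_Qg\le Cd_H$. The estimator of Le Cam and Birgé therefore has

$$E\|\bar f-f\|_2\le C(k/\log k)^{-1/(4+4\rho)},$$

which proves the claim. $\square$
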